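\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Er}{\mathcal{E}_{red}}
\newcommand{\Sm}{\mathcal{S}_M}
\newcommand{\dv}{\operatorname{div}}

\title[Symmetry and symmetry breaking in MFG]{Symmetry and symmetry breaking in stationary mean-field games with nonquadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary Mean-Field Games (MFG) system in $\R^N$, $N\geq2$, with Hamiltonian $|\xi|^{p'}/p'$, a local coupling and no potential. Its radial solutions are described by a $p$-Laplace equation, and we ask whether anything is lost in this reduction. For $p\geq2$ we prove a P\'olya--Szeg\H{o} inequality for the kinetic energy of the Fokker--Planck equation. It follows that ground states are radial, that they are unique for mass-subcritical power couplings, and that the sharp Gagliardo--Nirenberg and Sobolev inequalities of the game reduce to the classical ones, optimizers included. For $p<2$ the reduction can fail. If $1<p<3/2$, we construct in every dimension a smooth coupling whose ground states of large mass are all nonradial, and a nonincreasing coupling with a nonradial solution. In $\R^3$, nonradial solutions occur for every $1<p<2$, and the P\'olya--Szeg\H{o} inequality holds if and only if $p\geq2$.
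\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}\quad
In the theory of Mean-Field Games (MFG) \cite{HMC,LL07}, the long-time equilibria of a population of identical agents without spatial preference solve
\begin{equation}\label{MFG}
\left\{\begin{aligned}
&-\Delta v+H(\nabla v)+\lambda=f(m)&&\text{in }\R^N,\\
&\Delta m+\dv\left(m\nabla H(\nabla v)\right)=0&&\text{in }\R^N,\\
&\textstyle\int_{\R^N}m\,dx=M.
\end{aligned}\right.
\end{equation}
Here $m$ is the density, $v$ the value function, $\lambda$ the ergodic constant and $f$ the coupling. Decreasing couplings model aggregation. Throughout the paper,
\[
N\geq2,\qquad 1<p<\infty,\qquad p'=\frac{p}{p-1},\qquad H(\xi)=\frac1{p'}|\xi|^{p'}.
\]
Any other coefficient in $H$ is absorbed by multiplying $v,\lambda,f$ by a constant. We call $(v,m,\lambda)$ a \emph{classical solution} if $v,m\in C^2$, $m>0$, $\nabla v$ is bounded, and $m\to0$, $v\to+\infty$ at infinity.

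When $p=2$, or when the solution is radial, the second equation integrates to
\begin{equation}\label{HC}
\nabla m+m\nabla H(\nabla v)=0,
\end{equation}
and $u=m^{1/p}$ solves the \emph{reduced equation} (see Cirant \cite{C15})
\begin{equation}\label{red}
-p^{p-1}\Delta_pu+f(u^p)u^{p-1}=\lambda u^{p-1}\quad\text{in }\R^N.
\end{equation}
In general, the left side of \eqref{HC} is only divergence free. It describes a current which circulates in the population.

The same distinction appears in the energy. A \emph{flux} of $m\geq0$ is a field $w\in L^1_{loc}$ with $\Delta m=\dv w$ in distributions. Let $L(m,w)=\frac1p|w|^pm^{1-p}$, with $L(0,0)=0$ and $L(0,w)=+\infty$ for $w\neq0$, and put
\begin{equation}\label{KD}
\K(m):=\inf\left\{\int L(m,w)\;\Big|\; w\text{ is a flux of }m\right\},\qquad \D(m):=p^{p-1}\|\nabla m^{1/p}\|_p^p.
\end{equation}
Since $\D(m)$ is the cost of the flux $\nabla m$, we have $\K\leq\D$. With $F(t)=\int_0^tf$, the energies of \eqref{MFG} and \eqref{red} are
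\[
\E(m):=\K(m)+\int F(m),\qquad \Er(m):=\D(m)+\int F(m).
\]
A \emph{ground state} is a minimizer of $\E$ on $\Sm:=\{m\geq0\mid\int m=M,\ \K(m)<\infty\}$.

For power couplings, the existence theory is due to Cesaroni and Cirant, to Cirant, Kong, Wei and Zeng, and to Kong, Tong and Zeng. Let $\alpha^*=\frac{p}{N-p}$ if $p<N$ and $\alpha^*=\infty$ otherwise, and let
\begin{equation}\label{GN}
\Gamma_\alpha:=\inf_{m}\frac{\K(m)^{N\alpha/p}\left(\int m\right)^{1+\alpha-N\alpha/p}}{\int m^{1+\alpha}}.
\end{equation}

\begin{theorem}\label{thmold1}
(\cite{CC,CKWZ,KTZ})\quad Let $f(t)=-t^\alpha$ with $0<\alpha<\alpha^*$. Among densities satisfying mild regularity and moment conditions, the infimum \eqref{GN} is attained. A rescaled optimizer solves \eqref{MFG}. It is a ground state if $\alpha<p/N$, a ground state with the critical mass $M^*=((1+\alpha)\Gamma_\alpha)^{1/\alpha}$ if $\alpha=p/N$, and a mountain-pass solution if $\alpha>p/N$.
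\end{theorem}

Li, Liu, Wei and Wu \cite{LLWW} studied the reduced equation for $p<N$ and the mixed coupling
\begin{equation}\label{mixed}
f(t)=-\mu t^{\alpha_1}-t^{\alpha_2},\qquad \mu>0,\quad 0<\alpha_1<p/N<\alpha_2\leq\alpha^*.
\end{equation}
Write $m_s=s^Nm(s\,\cdot)$. Let $\mathcal P_M^\pm$ be the set of $m\in\Sm$ such that $s=1$ is a critical point of $s\mapsto\E(m_s)$ with positive, respectively negative, second derivative. Define $\mathcal P^\pm_{M,red}$ in the same way from $\Er$. Let $M_*$ be the supremum of the masses $M$ such that $s\mapsto\Er(m_s)$ has two critical points for all $m\in\Sm$ with $\D(m)<\infty$. In this notation, part of their result reads as follows.

\begin{theorem}\label{thmold2}
(\cite{LLWW})\quad Let $1<p<N$, let $f$ be given by \eqref{mixed} and let $M<M_*$. Then $\Er$ attains its infimum on each of $\mathcal P^\pm_{M,red}$ at the density of a radial solution of \eqref{MFG}.
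\end{theorem}

For $p\neq2$ these two theories have remained separate. Theorem~\ref{thmold1} does not identify $\Gamma_\alpha$ or $M^*$, and does not say whether the optimizers are radial or unique. Theorem~\ref{thmold2} does not say whether its solutions minimize the energy of the game. Both gaps come from the symmetry problem recorded by Cirant in \cite[Remark~4.4]{C16}: \emph{are solutions of \eqref{MFG} radial when the Hamiltonian is not quadratic?} For $p=2$ one applies the theorem of Gidas, Ni and Nirenberg \cite{GNN} to \eqref{red}. For $p\ne2$ we know of no earlier symmetry theorem and no counterexample, even for ground states.

\subsection{Main results.}\quad
We show that the answer depends on the growth of $H$. Let $m^*$ denote the Schwarz rearrangement of $m$.

\begin{theorem}\label{thmPS}
(The rearrangement inequality)\quad Let $p\geq2$ and let $0\leq m\in L^r(\R^N)$ for some $1\leq r<\infty$. Then
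\begin{equation}\label{PS}
\K(m)\geq\K(m^*)=\D(m^*).
\end{equation}
If $\K(m)=\D(m^*)<\infty$, then the optimal flux of $m$ is $\nabla m$, and $\D(m)=\D(m^*)$.
\end{theorem}

For $0<\alpha<\alpha^*$, let $Q$ be the unique positive, radial, decaying solution of
\begin{equation}\label{Q}
-\Delta_pQ+Q^{p-1}=Q^{p(1+\alpha)-1}\quad\text{in }\R^N.
\end{equation}

\begin{theorem}\label{thmSym}
(Symmetry and uniqueness)\quad Let $p\geq2$.
\begin{enumerate}
\item[$(1)$] Let $f$ be continuous with $|f(t)|\leq C(1+t^\alpha)$, $0<\alpha<\alpha^*$. Then $\E$ and $\Er$ have the same infimum and the same minimizers on $\Sm$. Every ground state is radial about some point.
\item[$(2)$] For $0<\alpha<\alpha^*$, the optimizers of \eqref{GN} are exactly $aQ^p(b(x-x_0))$ with $a,b>0$ and $x_0\in\R^N$. If $f(t)=-t^\alpha$ and $\alpha<p/N$, the ground state of each mass is unique up to translations. If $\alpha=p/N$, then $M^*=p^{N/p'}\|Q\|_p^p$.
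\item[$(3)$] Let $p<N$ and let $S$ be the best constant in $S\|u\|_{Np/(N-p)}^p\leq\|\nabla u\|_p^p$. Then
\[
\K(m)\geq p^{p-1}S\|m\|_{N/(N-p)}\quad\text{for all }0\leq m\in L^{N/(N-p)}(\R^N).
\]
For $m\neq0$, equality holds if and only if $m=(a+b|x-x_0|^{p'})^{p-N}$ with $a,b>0$.
\item[$(4)$] Let $p<N$, let $f$ be given by \eqref{mixed} and let $M<M_*$. Then $\inf_{\mathcal P_M^\pm}\E=\inf_{\mathcal P^\pm_{M,red}}\Er$. The two problems have the same minimizers, and each minimizer is radial about some point.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponentially decaying density $Q^p$ is admissible in \cite{CC,CKWZ,KTZ}. So for $p\geq2$ all the solutions in Theorem~\ref{thmold1} are rescalings of $Q^p$. By $(4)$, the solutions in Theorem~\ref{thmold2} remain optimal when nonradial densities and circulating currents are allowed.
\end{remark}

For $p<2$ we construct solutions which satisfy the opposite inequality
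\begin{equation}\label{break}
\K(m)<\D(m^*).
\end{equation}
Such a density is not radial about any point, and \eqref{HC} fails; see Remark~\ref{rmkbreak}.

\begin{theorem}\label{thmGS}
(Nonradial ground states)\quad Let $N\geq2$ and $1<p<3/2$. There exist $f\in C_c^\infty(0,\infty)$ and $M_0>0$ such that, for every $M\geq M_0$, ground states exist and
\[
\min_{\Sm}\E<\inf_{\Sm}\Er.
\]
Each ground state is the density of a classical solution of \eqref{MFG} and satisfies \eqref{break}. In particular, none of them is radial.
\end{theorem}

\begin{theorem}\label{thmNR}
(Nonradial solutions)\quad Assume that either
\begin{enumerate}
\item[$(1)$] $N\geq2$ and $1<p<3/2$, or
\item[$(2)$] $N=3$ and $1<p<2$.
\end{enumerate}
Then there are $M>0$ and a smooth bounded coupling $f$, vanishing near $0$, such that \eqref{MFG} has a classical solution with $\lambda<0$ which satisfies \eqref{break}. In case $(1)$, $f$ can be chosen nonincreasing.
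\end{theorem}

\begin{remark}
Thus, in $\R^3$, the inequality \eqref{PS} holds if and only if $p\geq2$. For $f$ and $\lambda$ as in Theorem~\ref{thmNR}, all positive decaying solutions of \eqref{red} in $W^{1,p}\cap C^1$ are radial, by Damascelli, Pacella and Ramaswamy \cite{DPR}. So the symmetry breaking cannot be seen in the reduced equation.
\end{remark}

\subsection{Further remarks.}\quad
The functional $\K$ is nonlocal for $p\neq2$, and \eqref{PS} does not follow from the classical P\'olya--Szeg\H{o} inequality, because $\K\leq\D$. We use that, on each level set of $m$, the equation $\Delta m=\dv w$ bounds the quadratic mean of $|\nabla m|$ by that of $|w|$. H\"older's inequality then passes from the exponent $2$ to any $p\geq2$. Estimates of this kind go back to Talenti \cite{T76}; see \cite{BFM} for data in divergence form. The closest earlier result known to us is the Faber--Krahn inequality of Ferone, Giarrusso, Messano and Posteraro \cite{FGMP} for the ergodic constant of a state-constrained control problem, which concerns the Hamilton--Jacobi equation alone.

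The exponent $3/2$ has the following origin. If the level sets of $m$ are compressed by a small relative amount $a$, and a small relative current $k$ crosses them, the cost at second order is proportional to
\begin{equation}\label{form}
(p-1)a^2+2(p-2)ak+(p-1)k^2=(p-1)\big(a-(p'-2)k\big)^2-(p'-3)k^2.
\end{equation}
This form is indefinite exactly when $p<3/2$. For ground states, the difficulty is that compression also bends the level sets, which costs energy. We make that cost negligible by choosing an interface shaped like a fine staircase. For $3/2\leq p<2$ in $\R^3$ we use a large deformation instead, in which two level spheres almost touch and the whole flux passes through the narrow gap.

Three cases are not settled here: non-minimizing solutions for $p>2$, ground states for $3/2\leq p<2$, and power couplings for $p<2$. The couplings in Theorems~\ref{thmGS} and \ref{thmNR} are specially constructed.

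\subsection{Organization of the paper and Notations.}\quad
Section~2 collects the variational properties of $\K$. Section~3 contains the proofs of Theorems~\ref{thmPS} and \ref{thmSym}, Section~4 that of Theorem~\ref{thmGS}, and Section~5 that of Theorem~\ref{thmNR}. The known results that we use are stated in the Appendix. Theorems~\ref{thmold1} and \ref{thmold2} are not used in the proofs.

Integrals without a domain are over the whole space, and $\chi_\epsilon$ is a standard radial mollifier. We denote by $\mathcal F$ the set of $F\in C^\infty([0,\infty))$ which vanish near $0$ and are affine near $+\infty$.

\section{Preliminaries}

We start with a dual formula for $\K$.

\begin{lemma}\label{lemdual}
Let $0\leq m\in L^1_{loc}(\R^N)$.
\begin{enumerate}
\item[$(a)$] We have
\begin{equation}\label{dual}
\K(m)=\sup_{\phi\in C_c^\infty(\R^N)}\int m\big(\Delta\phi-H(\nabla\phi)\big).
\end{equation}
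If $\K(m)<\infty$, there is exactly one optimal flux.
\item[$(b)$] If $m$ is radial, then $\K(m)=\D(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$\quad For any flux $w$ we have $\int m\Delta\phi=-\int w\cdot\nabla\phi$. So Young's inequality shows that the supremum $\kappa$ in \eqref{dual} is at most $\K(m)$. If $\kappa<\infty$, optimizing over the multiples of $\phi$ gives
\[
\Big|\int m\Delta\phi\Big|\leq(p\kappa)^{1/p}\|\nabla\phi\|_{L^{p'}(m\,dx)}.
\]
By the Hahn--Banach theorem, there is a field $b$ with $\int m|b|^p\leq p\kappa$ such that $mb$ is a flux. Uniqueness follows from strict convexity.

$(b)$\quad We may assume $\K(m)<\infty$. By uniqueness, the optimal flux $w$ is $O(N)$-equivariant. Let $z$ be a smooth vector field with compact support. The number $\int(m\dv z+w\cdot z)$ does not change if $z$ is replaced by its $O(N)$-average. This average is the gradient of a radial function in $C_c^\infty$, so the number is zero. Hence $w=\nabla m$, and the chain rule for $(m+\epsilon)^{1/p}$ gives $\K(m)=\D(m)$ as $\epsilon\to0$.
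\end{proof}

By \eqref{dual}, $\K$ is convex, $1$-homogeneous and subadditive. The same formula gives a short proof of a concentration-compactness lemma in the sense of Lions \cite{L84}.

\begin{lemma}\label{lemcc}
Let $m_n\geq0$, $\int m_n\leq M$ and $\sup_n\K(m_n)<\infty$. Along a subsequence, there is an at most countable, possibly empty, family of nonzero densities $m^i$ such that
\[
\sum_i\int m^i\leq\liminf_n\int m_n,\qquad\sum_i\K(m^i)\leq\liminf_n\K(m_n),
\]
and $\int F(m_n)\to\sum_i\int F(m^i)$ for every $F\in\mathcal F$.
\end{lemma}

\begin{proof}
The optimal fluxes $w_n$ are bounded in $L^1$ by H\"older's inequality. Let $A_\epsilon m(x)$ be the mean of $m$ over $B_\epsilon(x)$. For smooth $m$ and $w$ with $\Delta m=\dv w$, the $r$-derivative of the mean of $m$ over $\partial B_r(x)$ is the mean of $w\cdot\nu$. Integrating this identity and using mollification, we obtain
\begin{equation}\label{avg}
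\|A_\epsilon m_n-m_n\|_1\leq\epsilon\|w_n\|_1\leq C\epsilon.
\end{equation}
For fixed $\epsilon$, $A_\epsilon m_n$ is bounded in $W^{1,1}$. So any sequence of translates of the $m_n$ is precompact in $L^1_{loc}$.

Suppose that the points $x_n^1,\dots,x_n^{i-1}$ have been chosen. Let $d_i$ be the supremum of $\limsup_n\int_{B_1(x_n)}m_n$ over all sequences with $|x_n-x_n^l|\to\infty$ for $l<i$. If $d_i=0$, we stop. Otherwise we pass to a subsequence and choose such a sequence $x_n^i$ with $m_n(\cdot+x_n^i)\to m^i$ in $L^1_{loc}$ and $\int_{B_1}m^i\geq d_i/2$. Finally we take a diagonal subsequence. The mass inequality is clear, and it forces $d_i\to0$ if the process does not stop. The inequality for $\K$ follows by using $\sum_{i\leq k}\phi_i(\cdot-x_n^i)$ in \eqref{dual}, since the terms have disjoint supports for large $n$.

Let $F\in\mathcal F$ vanish on $[0,t_0]$. Given $\epsilon\in(0,1)$, take any $k$ with $d_{k+1}<t_0|B_\epsilon|$. By the definition of $d_{k+1}$, for $R$ large and then $n$ large we have $A_\epsilon m_n\leq t_0$ outside $\bigcup_{i\leq k}B_R(x_n^i)$. By \eqref{avg}, the integral of $|F(m_n)|$ over that exterior set is at most $C\|F'\|_\infty\epsilon$. We conclude by letting $n\to\infty$, then $R\to\infty$, then $k$ exhaust the family, and then $\epsilon\to0$.
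\end{proof}

The last lemma of this section produces the value function. The idea of linearizing the coupling at a minimizer is taken from \cite{CC}.

\begin{lemma}\label{lemsol}
Let $1<p<2$, $F\in\mathcal F$, $f=F'$ and $m\in\Sm$. Suppose that $m$ minimizes $\tilde m\mapsto\K(\tilde m)+\int f(m)\tilde m$ on $\Sm$, and that the minimum $\lambda M$ is negative. Then there is $v$ such that $(v,m,\lambda)$ is a classical solution of \eqref{MFG}. The optimal flux of $m$ is $-m\nabla H(\nabla v)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $V=f(m)-\lambda\in L^\infty$ and $V_n=V*\chi_{1/n}$. By homogeneity, $\K(\tilde m)+\int V\tilde m\geq0$ for all $0\leq\tilde m\in L^1$. We apply this to $\tilde m=\nu*\chi_{1/n}$, where $\nu$ is a probability measure on $\overline B_n$. By \eqref{dual} and Jensen's inequality,
\[
\sup_{\phi\in C_c^\infty}\int\big(\Delta\phi-H(\nabla\phi)+V_n\big)d\nu\geq0.
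\]
The integral is concave in $\phi$, and affine and continuous on the weakly compact convex set of measures $\nu$. The minimax theorem gives $\phi_n\in C_c^\infty$ with $-\Delta\phi_n+H(\nabla\phi_n)\leq V_n+1/n$ in $\overline B_n$.

On a large torus containing $B_{n+1}$ and the support of $\phi_n$, choose a smooth function $\hat V_n\geq-\Delta\phi_n+H(\nabla\phi_n)$ which equals $V_n+1/n$ in $B_{n-1}$. By Lemma~\ref{lemHJ}, there is a periodic solution of
\[
-\Delta v_n+H(\nabla v_n)+c_n=\hat V_n,\qquad v_n(0)=0.
\]
At a minimum point of $v_n-\phi_n$ we find $c_n\geq0$. Integrating the equation against a fixed density $\tilde m$ of mass one, supported in $B_1$ and with $\K(\tilde m)<\infty$, gives $c_n\leq\K(\tilde m)+\|V\|_\infty+1$. By Lemma~\ref{lemHJ} again, $\nabla v_n$ and $\Delta v_n$ are bounded in $B_{n-3}$, uniformly in $n$. A subsequence converges in $C^1_{loc}$ to a function $v$ such that
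\begin{equation}\label{HJc}
-\Delta v+H(\nabla v)+c=V,\qquad c\geq0,\qquad \nabla v,\ \Delta v\in L^\infty.
\end{equation}

\textbf{Step 2.} Let $w\in L^1$ be the optimal flux of $m$. By mollification, cut-off and dominated convergence,
\begin{equation}\label{test}
\int(m\Delta z+w\cdot\nabla z)=0\quad\text{whenever }\nabla z,\ \Delta z\in L^\infty.
\end{equation}
With $z=v$, this and \eqref{HJc} give
\[
0=\K(m)+\int Vm=\int\big(L(m,w)+w\cdot\nabla v+mH(\nabla v)\big)+cM.
\]
The integrand is nonnegative by Young's inequality. So $c=0$ and $w=-m\nabla H(\nabla v)$. By Lemma~\ref{lemFP}, $m$ is positive, locally H\"older continuous, and tends to zero at infinity. Since $p'>2$, Schauder theory gives $v,m\in C^2$.

\textbf{Step 3.} Outside some ball $B_R$ we have $f(m)=0$. Let $\psi=\epsilon\sqrt{1+|x|^2}-C$, with $\epsilon^{p'}/p'<-\lambda$ and $\psi<v$ in $\overline B_R$. Put $\mathcal A=\Delta-\nabla H(\nabla v)\cdot\nabla$. By convexity of $H$,
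\[
\mathcal A(\psi-v)\geq\Delta\psi-H(\nabla\psi)-\lambda>0\quad\text{in }\{\psi>v\}.
\]
Let $\beta\in C^2(\R)$ be convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $\beta'$ and $\beta''$ bounded. Then $z=\beta(\psi-v)$ satisfies $\mathcal Az\geq0$, with strict inequality in $\{\psi>v\}$. But $\int m\mathcal Az=0$ by \eqref{test}. Hence $v\geq\psi$, and $v\to+\infty$.
\end{proof}

\begin{remark}\label{rmkbreak}
If \eqref{break} holds, then $\K(m)<\D(m)$ by the classical P\'olya--Szeg\H{o} inequality. So $m$ is not radial about any point, by Lemma~\ref{lemdual}. Also $\nabla m$ is not the optimal flux, so the solution in Lemma~\ref{lemsol} violates \eqref{HC}.
\end{remark}

\section{The symmetry and uniqueness theory for $p\geq2$}

\subsection{The rearrangement inequality}
The equation $\Delta m=\dv w$ enters only through the following estimate.

\begin{lemma}\label{lemlevel}
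Let $p\geq2$, $0\leq m\in L^r$ with $1\leq r<\infty$, and let $w$ be a flux of $m$ with $\int L(m,w)<\infty$. Let $0\leq\theta\in C_c(0,\infty)$ and $\Theta(t)=\int_0^t\theta$. Then $\Theta(m)\in H^1(\R^N)$ and
\begin{equation}\label{level}
\|\nabla\Theta(m)\|_2^2+\|\theta(m)w-\nabla\Theta(m)\|_2^2\leq\|\theta(m)w\|_2^2<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $m_\epsilon=m*\chi_\epsilon$ and $w_\epsilon=w*\chi_\epsilon$. Since $m_\epsilon\to0$ at infinity, $\int_0^{m_\epsilon}\theta^2$ belongs to $C_c^1(\R^N)$. Testing $\Delta m_\epsilon=\dv w_\epsilon$ with it gives
\[
\int\nabla\Theta(m_\epsilon)\cdot\big(\theta(m_\epsilon)w_\epsilon-\nabla\Theta(m_\epsilon)\big)=0.
\]
So \eqref{level} holds with equality for $(m_\epsilon,w_\epsilon)$. Since $p\geq2$ and $L$ is convex,
\[
\Theta(m_\epsilon)^2+\theta(m_\epsilon)^2|w_\epsilon|^2\leq C_\theta\big(L(m_\epsilon,w_\epsilon)+m_\epsilon^r\big)\leq C_\theta\big(L(m,w)+m^r\big)*\chi_\epsilon.
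\]
The right side converges in $L^1$, and $(m_\epsilon,w_\epsilon)\to(m,w)$ almost everywhere. Hence $\Theta(m_\epsilon)\to\Theta(m)$ and $\theta(m_\epsilon)w_\epsilon\to\theta(m)w$ in $L^2$. The claim follows by weak lower semicontinuity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmPS}}]
The equality in \eqref{PS} is Lemma~\ref{lemdual}$(b)$. Assume $\K(m)<\infty$, and let $w$ be the optimal flux. Since $\Theta(m)^*=\Theta(m^*)$, Lemma~\ref{lemBZ} with exponent $2$ gives $\Theta(m^*)\in H^1$ and $\|\nabla\Theta(m^*)\|_2\leq\|\nabla\Theta(m)\|_2$ for every $\theta$ as above. In particular, the radial profile of $m^*$ is locally absolutely continuous where it is positive. As this profile is monotone, there is a Borel function $G:(0,\infty)\to[0,\infty)$ with $|\nabla m^*|=G(m^*)$ almost everywhere in $\{m^*>0\}$.

Define two measures on $(0,\infty)$ by
\[
\nu_1(E)=\int_{\{m\in E\}}G(m)^2dx,\qquad\nu_2(E)=\int_{\{m\in E\}}|w|^2dx.
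\]
By equimeasurability, $\int\theta^2d\nu_1=\|\nabla\Theta(m^*)\|_2^2$. So \eqref{level} yields
\begin{equation}\label{nu}
\int\theta^2d\nu_1+\|\theta(m)w-\nabla\Theta(m)\|_2^2\leq\int\theta^2d\nu_2<\infty.
\end{equation}
Thus $\nu_1$ and $\nu_2$ are Radon measures and $\nu_1\leq\nu_2$. Put
\[
X=\int_{\{m>0\}}G(m)^pm^{1-p},\qquad Y=\int_{\{m>0\}}|w|^pm^{1-p}=p\K(m),
\]
and $\psi(t)=G(t)^{p-2}t^{1-p}$, with $\psi(t)=1/t$ if $p=2$. H\"older's inequality gives
\begin{equation}\label{chain}
X=\int\psi\,d\nu_1\leq\int\psi\,d\nu_2\leq X^{1-2/p}Y^{2/p}.
\end{equation}
The same chain holds with all integrals restricted to the levels $\{t\in[1/k,k]\mid G(t)\leq k\}$, where they are finite. Letting $k\to\infty$, we get $X\leq Y$. Now choose $\theta_k\uparrow\frac1pt^{1/p-1}$. Then $\Theta_k(m^*)\uparrow(m^*)^{1/p}$ and the gradients converge in $L^p$. Hence $p\D(m^*)=X$, which proves \eqref{PS}.

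Suppose $X=Y$. If $p>2$, equality in H\"older's inequality gives $|w|=G(m)$ in $\{m>0\}$, so $\nu_1=\nu_2$. If $p=2$, then $\psi>0$, and \eqref{chain} gives $\nu_1=\nu_2$ as well. By \eqref{nu}, $\nabla\Theta_k(m)=\theta_k(m)w$ for all $k$. In the limit, $\nabla m^{1/p}=\frac1pm^{1/p-1}w$, both sides being zero in $\{m=0\}$. Therefore $w=\nabla m$ and $\D(m)=\K(m)$.
\end{proof}

\subsection{The symmetry of minimizers}
Theorem~\ref{thmPS} transfers variational problems from the game to the reduced equation.

\begin{lemma}\label{lemtransfer}
Let $p\geq2$. Let $\mathcal C\subset L^r$ be a class of densities with finite $\K$ which is closed under rearrangement. For $m\in\mathcal C$ and $k\geq\D(m^*)$, let $J(k,m)=J(k,m^*)$ be real and strictly increasing in $k$. Then $J(\K(m),m)$ on $\mathcal C$ and $J(\D(m),m)$ on $\mathcal C\cap\{\D<\infty\}$ have the same infimum and the same minimizers. Every minimizer satisfies $\K(m)=\D(m)=\D(m^*)$.
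\end{lemma}

\begin{proof}
We have $J(\K(m),m)\geq J(\D(m^*),m^*)$, and $J(\D(m),m)\geq J(\K(m),m)$ when $\D(m)<\infty$. So the infima agree, and a minimizer of the second problem minimizes the first. A minimizer of the first problem satisfies $\K(m)=\D(m^*)$, and the equality case of Theorem~\ref{thmPS} applies.
\end{proof}

\begin{lemma}\label{lemstrict}
Let $0\leq u\in W^{1,p}(\R^N)$ be a radial nonincreasing weak solution of \eqref{red}, with $f$ continuous and nonincreasing. Then $u'(r)<0$ whenever $r>0$ and $u(r)>0$.
\end{lemma}

\begin{proof}
The equation gives
\[
I(r):=p^{p-1}r^{N-1}|u'(r)|^{p-1}=\int_0^r\big(\lambda-f(u^p)\big)u^{p-1}t^{N-1}dt,
\]
and $\lambda-f(u^p)$ is nonincreasing in $t$. If $I(r_0)=0$ and $u(r_0)>0$, this factor is nonpositive at $r_0$, hence on $[r_0,\infty)$. Then $I=0$ and $u=u(r_0)$ on $[r_0,\infty)$, which contradicts $u\in L^p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmSym}}]
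By \eqref{PS} and the Sobolev inequality, all the integrals below are finite on $\Sm$.

$(1)$\quad Apply Lemma~\ref{lemtransfer} to $J=k+\int F(m)$. If $m$ is a ground state, then $m^{1/p}$ minimizes $p^{p-1}\|\nabla u\|_p^p+\int F(|u|^p)$ under $\|u\|_p^p=M$. All minimizers of this problem solve a $p$-Laplace equation with subcritical growth. So they are locally bounded and of class $C^1$ (see \cite{To84}), and Lemma~\ref{lemMaris} applies.

$(2)$\quad By Lemma~\ref{lemtransfer}, the optimizers of \eqref{GN} are the functions $u^p$, where $u\geq0$ optimizes the classical Gagliardo--Nirenberg inequality for $W^{1,p}\subset L^{p(1+\alpha)}$. Such $u$ exist, by rearrangement and the compact embedding of radial functions. For any of them, $u^*$ is also an optimizer, so a rescaling of $u^*$ solves \eqref{Q}. By Lemma~\ref{lemuniq}, this rescaling is $Q$. By Lemmas~\ref{lemstrict} and \ref{lemBZ}, $u$ is a translate of $u^*$.

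Let $f(t)=-t^\alpha$ with $\alpha<p/N$. Minimizing $\E(m_s)=s^p\K(m)-\frac{s^{N\alpha}}{1+\alpha}\int m^{1+\alpha}$ in $s$ shows that the ground states are the optimizers of \eqref{GN} with mass $M$ for which the optimal $s$ equals $1$. These two conditions determine $a$ and $b$. If $\alpha=p/N$, the Pohozaev identity gives $(1+\alpha)\|\nabla Q\|_p^p=\int Q^{p(1+\alpha)}$. Hence $(1+\alpha)\Gamma_\alpha=p^{p-1}\|Q\|_p^{p\alpha}$, which is the formula for $M^*$.

$(3)$\quad This follows from Theorem~\ref{thmPS} and the equality cases in the Sobolev inequality (Lemma~\ref{lemuniq}).

$(4)$\quad We have $\E(m_s)=ks^p-A_1s^{N\alpha_1}-A_2s^{N\alpha_2}$, where $k=\K(m)$ and $A_i$ is a positive multiple of $\int m^{1+\alpha_i}$. Since $N\alpha_1<p<N\alpha_2$, this function of $s$ has two critical points if and only if its derivative is positive somewhere. They are then a nondegenerate minimum $s^+$ and a nondegenerate maximum $s^-$. This property persists when $k$ increases, and when $m$ is multiplied by a constant in $(0,1)$. Since $M<M_*$, it holds for all $m\in\Sm$ and all $k\geq\D(m^*)$.

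The critical values $J^\pm$ are smooth functions of $(k,A_1,A_2)$ with $\partial_kJ^\pm=(s^\pm)^p>0$. Moreover, $\inf_{\mathcal P_M^\pm}\E=\inf_{\Sm}J^\pm(\K(m),m)$, and likewise for $\Er$. So Lemma~\ref{lemtransfer} shows that the levels and the minimizers coincide. If $m\in\mathcal P_M^\pm$ is a minimizer, then $m^*$ minimizes $J^\pm(\D(\cdot),\cdot)$ and has $s^\pm=1$. The Euler--Lagrange equation for $(m^*)^{1/p}$ is therefore \eqref{red}. By Lemmas~\ref{lemstrict} and \ref{lemBZ}, $m$ is a translate of $m^*$.
\end{proof}

\section{The symmetry breaking of ground states for $1<p<3/2$}

\subsection{The cost of a small current}
For a positive decreasing function $m_0$ of one variable, we write
\[
g=-m_0',\qquad\rho=g^pm_0^{1-p}.
\]
Let $\ell_0(x)$ be either $x_N$ or $|x|$. The subscripts $n$ and $T$ denote the components of a vector along $\nabla\ell_0$ and orthogonal to it, and $\zeta_n=\nabla\zeta\cdot\nabla\ell_0$.

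\begin{lemma}\label{lemcurrent}
Let $j$ be a smooth divergence-free field with compact support. Near its support, assume that $\ell_\tau=\ell_0+\tau\zeta+O(\tau^2)$ is smooth in $(\tau,x)$, and that $m_0$ is smooth with $g>0$. Put $m_\tau=m_0(\ell_\tau)$ and $k=j/g(\ell_0)$. Then
\begin{multline*}
\int\big(L(m_\tau,\nabla m_\tau-\tau j)-L(m_\tau,\nabla m_\tau)\big)\\
=\frac{\tau^2}{2}\int\rho(\ell_0)\big(2(p-2)\zeta_nk_n+(p-1)k_n^2+|k_T|^2\big)+O(\tau^3).
\end{multline*}
\end{lemma}

\begin{proof}
The integrand on the left is $\frac1p\rho(\ell_\tau)\left(|\nabla\ell_\tau+\tau j/g(\ell_\tau)|^p-|\nabla\ell_\tau|^p\right)$. By Taylor's formula, it equals
\[
\tau\frac{\rho}{g}(\ell_\tau)|\nabla\ell_\tau|^{p-2}\nabla\ell_\tau\cdot j+\frac{\tau^2}{2}\rho(\ell_0)\big((p-1)k_n^2+|k_T|^2\big)+O(\tau^3).
\]
The field $\frac\rho g(\ell_\tau)\nabla\ell_\tau$ is a gradient, so it is orthogonal to $j$. We may therefore replace $|\nabla\ell_\tau|^{p-2}$ by $|\nabla\ell_\tau|^{p-2}-1=(p-2)\tau\zeta_n+O(\tau^2)$.
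\end{proof}

\subsection{An unstable planar interface}
The next lemma provides the staircase. The intervals on which $\hat g$ is small are its flat parts.

\begin{lemma}\label{lemstair}
Let $1<p<3/2$ and $A,B>0$. There are a smooth positive function $\hat g$ on $\R$ and $\eta,J\in C_c^\infty(\R)$ such that $\int_\R q\,dt<0$, where
\[
q:=\hat g^p\left((p-1)\Big(\eta'-(p'-2)\frac{J}{\hat g}\Big)^2+A\eta^2+\frac{BJ'^2-(p'-3)J^2}{\hat g^2}\right).
\]
\end{lemma}

\begin{proof}
Since $p'>3$, a sufficiently dilated bump function $J\in C_c^\infty(-T,T)$ satisfies
\[
-c_0:=\int_\R\big(BJ'^2-(p'-3)J^2\big)dt<0.
\]
Divide $[-T,T]$ into $l$ equal intervals, and let $0<\epsilon<T/l$. On each of these intervals $[a,b]$, define
\[
\hat g=1,\quad\eta(t)=(p'-2)\int_a^tJ\qquad\text{on }[a,b-\epsilon].
\]
On $(b-\epsilon,b)$, let $\hat g=\epsilon$ and let $\eta$ return affinely to $0$. Outside $[-T,T]$, put $\hat g=1$ and $\eta=0$. Then $\eta$ is Lipschitz and $|\eta|\leq C/l$. The first term of $q$ vanishes outside the short intervals. On the short intervals, $|q|\leq C\epsilon^{p-2}$. Hence
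\[
\int_\R q\,dt\leq-c_0+Cl^{-2}+Cl\epsilon^{p-1}.
\]
This is negative if $l$ is large and then $\epsilon$ is small. By dominated convergence, the integral stays negative when $\hat g$ and $\eta$ are mollified on a small enough scale.
\end{proof}

We call $W\in C^\infty([0,\infty))$ a \emph{double well} if $W(0)=W(1)=0$, $W>0$ elsewhere, and $W(t)=t$ for small and for large $t$. Its \emph{interface} is the decreasing solution $m_0:\R\to(0,1)$ of
\begin{equation}\label{interface}
\rho=p'W(m_0),\qquad m_0(0)=1/2.
\end{equation}
This equation reads $m_0'=-(p'W(m_0))^{1/p}m_0^{1/p'}$, and for $p<2$ its right side is Lipschitz on $[0,1]$. So $m_0$ is smooth, tends to $1$ at $-\infty$, and decays exponentially at $+\infty$. Its energy density is $L(m_0,m_0')+W(m_0)=\rho$.

\begin{proposition}\label{proflat}
Let $1<p<3/2$. There are a double well $W$ with interface $m_0$, a ball $B_{r_0}$, a function $\phi\in C_c^\infty(B_{r_0})$ and a divergence-free field $j_0\in C_c^\infty(B_{r_0};\R^N)$ such that, for $m=m_0(x_N)$, we have $m+\phi>0$ and
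\begin{equation}\label{gain}
\int_{B_{r_0}}\big(L(m+\phi,\nabla(m+\phi)-j_0)+W(m+\phi)-L(m,\nabla m)-W(m)\big)<0.
\end{equation}
\end{proposition}

\begin{proof}
Write $x=(x',x_N)$. Fix $Z\in C_c^\infty(\R^{N-1};\R^{N-1})$ such that $Y=\dv Z$ has $\|Y\|_2=1$. Apply Lemma~\ref{lemstair} with $A=\|\nabla Y\|_2^2$ and $B=\|Z\|_2^2$. Let $I\ni0$ be a compact interval containing the supports of $\eta$ and $J$ in its interior, and put
\[
m_0(t)=\frac12-\delta\int_0^t\hat g,\qquad t\in I.
\]
For small $\delta>0$ we have $m_0(I)\subset(0,1)$ and $\int m_0^{1-p}q\,dt<0$. Define $W$ on $m_0(I)$ by \eqref{interface} and extend it to a double well. Its interface extends $m_0$. Put
\[
\zeta=\eta(x_N)Y(x'),\qquad j=\delta\big(-J'(x_N)Z(x'),\,J(x_N)Y(x')\big),
\]
and let $\ell_\tau=x_N+\tau\zeta$ and $m_\tau=m_0(\ell_\tau)$. Then $\dv j=0$.

The function $\rho(\ell_\tau)\partial_N\ell_\tau-\rho(x_N)$ is the $x_N$-derivative of a function with compact support. Therefore, by \eqref{interface},
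\begin{align*}
\int\big(L(m_\tau,\nabla m_\tau)+W(m_\tau)-\rho(x_N)\big)&=\int\rho(\ell_\tau)\Big(\frac{|\nabla\ell_\tau|^p}{p}+\frac1{p'}-\partial_N\ell_\tau\Big)\\
&=\frac{\tau^2}2\int\rho\,\big((p-1)\zeta_n^2+|\nabla_{x'}\zeta|^2\big)+O(\tau^3).
\end{align*}
We add the expansion in Lemma~\ref{lemcurrent}, use \eqref{form}, and integrate in $x'$. With $\phi=m_\tau-m_0(x_N)$ and $j_0=\tau j$, the left side of \eqref{gain} becomes
\[
\frac{\tau^2\delta^p}{2}\int_\R m_0^{1-p}q\,dt+O(\tau^3).
\]
This is negative for small $\tau\neq0$.
\end{proof}

\subsection{The existence of nonradial ground states}
Fix $W$ as in Proposition~\ref{proflat}, and set $F(t)=W(t)-t$. Then $F$ and $f=F'$ belong to $C_c^\infty(0,\infty)$, and $\E=\K+\int W-M$ on $\Sm$. We compare the two energies on large droplets. The lower bound is the classical Modica--Mortola argument (see \cite{Mo87}).

\begin{proposition}\label{progap}
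For all large $M$, we have $\inf_{\Sm}\E<\min\{0,\inf_{\Sm}\Er\}$.
\end{proposition}

\begin{proof}
Write $M=|B_R|$, and let $P_R$ be the perimeter of $B_R$. Put
\[
\beta(t)=\left(p'W(t)/t\right)^{1/p'},\qquad\sigma=\int_0^1\beta\,dt.
\]
By \eqref{interface}, $\rho=\beta(m_0)g$, so $\int_\R\rho\,dt=\sigma$.

\textbf{The lower bound.} Let $m\in\Sm$ satisfy $\D(m)+\int W(m)\leq\sigma P_R$, and fix $\epsilon\in(0,1)$. We have $W(t)\geq c_\epsilon t$ for $|t-1|\geq\epsilon$. So the mass of $m$ in $\{|m-1|\geq\epsilon\}$ is $o(M)$, and $|\{m>1-\epsilon\}|\geq(1-o(1))M/(1+\epsilon)$. By Young's inequality, the coarea formula and the isoperimetric inequality,
\[
\D(m)+\int W(m)\geq\int\beta(m)|\nabla m|\geq\Big(\frac{1-o(1)}{1+\epsilon}\Big)^{1-1/N}P_R\int_0^{1-\epsilon}\beta\,dt.
\]
Since $\epsilon$ is arbitrary,
\begin{equation}\label{lower}
\inf_{\Sm}\Er\geq-M+(\sigma-o(1))P_R\quad\text{as }M\to\infty.
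\end{equation}

\textbf{The upper bound.} By dominated convergence, $m^R(x)=m_0(|x|-R)$ has mass $(1+o(1))M$ and satisfies $\D(m^R)+\int W(m^R)=(\sigma+o(1))P_R$. Also $m^R(\cdot+Re_N)\to m_0(x_N)$ in $C^1(\overline B_{r_0})$. Hence the left side of \eqref{gain}, evaluated at $m=m^R(\cdot+Re_N)$, is at most some $-c_1<0$ for all large $R$.

There are at least $c_2P_R$ disjoint balls of radius $r_0$ centered on $\partial B_R$. In each of them, we add a rotated copy of $\phi$ to $m^R$, and subtract the corresponding copy of $j_0$ from the gradient of the new density $\hat m$. This gives a flux of $\hat m$, so
\[
\K(\hat m)+\int W(\hat m)\leq(\sigma-c_1c_2+o(1))P_R,\qquad\int\hat m=(1+o(1))M.
\]
A dilation of space by a factor $1+o(1)$ restores the mass $M$ and multiplies both terms on the left by $1+o(1)$. Thus $\inf_{\Sm}\E\leq-M+(\sigma-c_1c_2+o(1))P_R$. Together with \eqref{lower}, this proves the claim.
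\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmGS}}]
Let $M$ be as in Proposition~\ref{progap}, and let $e=\inf_{\Sm}\E\in[-M,0)$. Along a minimizing sequence $\K$ is bounded. So Lemma~\ref{lemcc} gives densities $m^i$ with masses $M_i$, such that $\sum_iM_i\leq M$ and $\sum_i\E(m^i)\leq e$. The family is not empty, since $e<0$. Also $\K(m^i)>0$, since an integrable harmonic function vanishes. With $t^N=M/M_i$,
\[
e\leq\E(m^i(\cdot/t))=t^{N-p}\K(m^i)+t^N\int F(m^i)\leq\frac{M}{M_i}\E(m^i),
\]
and the last inequality is strict if $M_i<M$. Summing, we get $e\geq\sum_i\E(m^i)\geq e\sum_iM_i/M\geq e$. So there is a single density, of mass $M$, and it is a ground state.

Let $m$ be any ground state. Comparing it with $(1-t)m+t\tilde m$, using the convexity of $\K$ and letting $t\downarrow0$, we see that $m$ solves the minimization problem in Lemma~\ref{lemsol}. The identity $\frac{d}{ds}\E(m_s)|_{s=1}=0$ reads $p\K(m)+N\int(f(m)m-F(m))=0$. Hence
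\[
\lambda M=\K(m)+\int f(m)m=e-\frac pN\K(m)<0,
\]
and Lemma~\ref{lemsol} applies. Finally $\E(m)=e<\Er(m^*)$, which is \eqref{break}.
\end{proof}

\section{The existence of nonradial solutions for $1<p<2$}

We first construct two densities which violate \eqref{PS}. We then turn them into solutions by a penalization argument.

\subsection{Two counterexamples to the rearrangement inequality}

\begin{proposition}\label{proshift}
Let $N\geq2$ and $1<p<3/2$. There is a density $\bar m\in L^1$ with the following property. If $\tilde m\geq0$ is radial and nonincreasing, and
\begin{equation}\label{conc}
\int\tilde m\leq\int\bar m,\qquad\int(\tilde m-t)_+\geq\int(\bar m-t)_+\quad\text{for all }t>0,
\end{equation}
then $\D(\tilde m)>\K(\bar m)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a radial profile.} Since $p'>3$, the number $\kappa=-\frac{N-2}{p'-2}$ lies in $[2-N,0]$. For $\epsilon,\delta>0$, put
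\[
s(r)=\min\{r,r^\kappa\}+\epsilon r,\qquad v_0'=\delta s,\qquad m_0(r)=\exp\Big(-\int_0^r(\delta s)^{p'-1}\Big).
\]
Then $(v_0,m_0)$ satisfies \eqref{HC}, and all moments of $m_0$ are finite. Consider
\[
U:=\Delta v_0-H(\nabla v_0)=\delta\Big(s'+\frac{N-1}{r}s\Big)-\frac{(\delta s)^{p'}}{p'}.
\]
The expression in parentheses equals $N+N\epsilon$ for $r<1$ and $(N-1+\kappa)r^{\kappa-1}+N\epsilon$ for $r>1$. So it jumps down at $r=1$ and has a negative derivative for $r>1$. Moreover, $s$ is increasing outside a compact subinterval of $[1,\infty)$. Hence, for each $\epsilon$, $U$ is nonincreasing in $r$ once $\delta$ is small.

Let $\tilde m$ be radial and nonincreasing, with $\D(\tilde m)<\infty$, and suppose that \eqref{conc} holds with $m_0$ in place of $\bar m$. Letting $t\to0$ shows that the masses are equal. Since $\int_{B_r}\tilde m=\inf_{t>0}\left(\int(\tilde m-t)_++t|B_r|\right)$, we get $\int_{|x|>r}\tilde m\leq\int_{|x|>r}m_0$ for all $r$. So all moments of $\tilde m$ are finite, and $\int\tilde mU\geq\int m_0U$. By Young's inequality and an integration by parts,
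\begin{equation}\label{radlow}
\D(\tilde m)\geq-\int\big(\nabla\tilde m\cdot\nabla v_0+\tilde mH(\nabla v_0)\big)=\int\tilde mU\geq\int m_0U=\D(m_0).
\end{equation}
It remains to find $\bar m$ with $\bar m^*=m_0$ and $\K(\bar m)<\D(m_0)$.

\textbf{Step 2: shifting the level spheres.} Write $\omega=x/|x|$. For $J\in C_c^\infty(1,\infty)$, put
\[
j=r^{1-N}\Big(J\omega_1\omega+\frac{rJ'}{N-1}(e_1-\omega_1\omega)\Big),\qquad h(r)=(p'-2)\int_0^r\frac{J(t)}{g(t)t^{N-1}}dt.
\]
Since $e_1-\omega_1\omega=\nabla_{S^{N-1}}\omega_1$ and $\Delta_{S^{N-1}}\omega_1=-(N-1)\omega_1$, we have $\dv j=0$. For small $\tau$, the map $\Phi_\tau(x)=x-\tau h(|x|)e_1$ is a diffeomorphism with Jacobian $1-\tau h'\omega_1$. Let $\ell_\tau=|\Phi_\tau^{-1}|$ and $m_\tau=m_0(\ell_\tau)$. The superlevel sets of $m_\tau$ are translates of those of $m_0$, so $m_\tau^*=m_0$.

In the notation of Lemma~\ref{lemcurrent}, $\zeta=h\omega_1$ and $\zeta_n=h'\omega_1=(p'-2)k_n$. Also $|\nabla\ell_\tau|\circ\Phi_\tau=(1-\tau h'\omega_1)^{-1}$. Since $\omega_1$ has mean zero,
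\[
\D(m_\tau)=\frac1p\int\rho\,(1-\tau h'\omega_1)^{1-p}=\D(m_0)+\frac{\tau^2}2(p-1)\int\rho\,\zeta_n^2+O(\tau^3).
\]
Lemma~\ref{lemcurrent} and \eqref{form} now give
\[
\K(m_\tau)\leq\D(m_0)+\frac{\tau^2}2\int\rho\,\big(|k_T|^2-(p'-3)k_n^2\big)+O(\tau^3).
\]
Since $\rho/g^2=(\delta s)^{2-p'}/m_0$, the last integral equals
\begin{equation}\label{hardy}
|B_1|\,\delta^{2-p'}\int_1^\infty\frac{s^{2-p'}r^{1-N}}{m_0}\Big(\frac{r^2J'^2}{N-1}-(p'-3)J^2\Big)dr.
\end{equation}
By the choice of $\kappa$, the weight $s^{2-p'}r^{1-N}/m_0$ tends to $1/r$ locally uniformly in $(1,\infty)$ as $\epsilon,\delta\to0$. With the weight $1/r$, the integral is negative when $J$ is a sufficiently dilated bump function of $\log r$. Fix such a $J$. Then choose $\epsilon$ small, and then $\delta$ small, so that \eqref{hardy} is negative and $U$ is nonincreasing. For small $\tau\neq0$, the density $\bar m=m_\tau$ has the required property by \eqref{radlow}.
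\end{proof}

\begin{proposition}\label{protouch}
Let $N=3$ and $1<p<2$. There is a density $\bar m\in L^1$ with $\K(\bar m)<\D(\bar m^*)$.
\end{proposition}

\begin{proof}
For small $\delta>0$, let $c=(1-\delta)e_3$ and $\Omega=B_2\setminus\overline{B_1(c)}$. Let $u$ be harmonic in $\Omega$, equal to $1$ on $\partial B_1(c)$ and to $0$ on $\partial B_2$. Put $\Lambda=\int_\Omega|\nabla u|^2$.

In polar coordinates about $c$, the outer sphere is the graph $r=1+d(\vartheta)$, where $\vartheta$ is the angle with $e_3$, $d\geq C^{-1}(\delta+\vartheta^2)$ and $|d'|\leq C$. Comparing $u$ with $1-(r-1)/d$ gives the classical bound
\[
\Lambda\leq C\int_0^\pi\frac{\vartheta\,d\vartheta}{\delta+\vartheta^2}\leq C\log\frac1\delta.
\]
The tube $T=\{x\in\Omega\mid x_1^2+x_2^2<\delta,\ x_3>1\}$ joins the two spheres and has height at most $2\delta$. The field $z=-\frac{\Lambda}{\pi\delta}\mathbf 1_Te_3$ is divergence free in $\Omega$, and it has the same total flow through each sphere as $\nabla u$. Moreover,
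\[
\int_\Omega|z|^p\leq C\delta^{2-p}\Big(\log\frac1\delta\Big)^p.
\]
Since $p<2$, we can fix $\delta$ such that $\int_\Omega|z|^p\leq1$.

The normal component of $z-\nabla u$ is bounded and has mean zero on each sphere. Solving Neumann problems in $B_1(c)$ and in $B_3\setminus B_2$, with zero data on $\partial B_3$, we extend $z-\nabla u$ to a divergence-free field $j\in L^2(\R^3)$ supported in $\overline B_3$. For $\tau>0$, define
\[
\bar m=\begin{cases}(1+\tau)e^{1-|x-c|}&\text{in }B_1(c),\\ 1+\tau u&\text{in }\Omega,\\ e^{2-|x|}&\text{in }\R^3\setminus B_2,\end{cases}\qquad w=\nabla\bar m+\tau j.
\]
Then $w$ is a flux of $\bar m$. In $\Omega$ we have $w=\tau z$ and $\bar m\geq1$. Outside $\Omega$ we have $|\nabla\log\bar m|=1$, and the concavity of $t^{p/2}$ gives
\[
L(\bar m,w)\leq\frac{\bar m}p+\tau\nabla\log\bar m\cdot j+\frac{\tau^2|j|^2}{2\bar m}.
\]
The field $\mathbf 1_{\Omega^c}\nabla\log\bar m$ is the gradient of $(1-|x-c|)_+-(|x|-2)_+$, so the middle term integrates to zero. Hence
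\[
\K(\bar m)\leq\frac1p\int_{\Omega^c}\bar m+\frac{\tau^p}p+C_\delta\tau^2.
\]
On the other hand, $\bar m^*$ equals $(1+\tau)e^{1-|x|}$ in $B_1$ and $e^{2-|x|}$ outside $B_2$, and it drops by $\tau$ between the radii $1$ and $2$. By Jensen's inequality,
\[
\D(\bar m^*)\geq\frac1p\int_{\Omega^c}\bar m+\frac{4\pi}p(1+\tau)^{1-p}\tau^p.
\]
Since $p<2$, the claim follows for small $\tau$.
\end{proof}

\subsection{The construction of solutions}
In the next result, the coupling is produced by Lagrange multipliers.

\begin{proposition}\label{propen}
Let $1<p<2$, $\bar m\in\Sm$, $\{F_k\}_{k\geq1}\subset\mathcal F$ and $c_k=\int F_k(\bar m)$. Assume that $\D(\tilde m)>\K(\bar m)$ for every radial nonincreasing $\tilde m\geq0$ such that
\[
\int\tilde m\leq M\quad\text{and}\quad\int F_k(\tilde m)\leq c_k\ \text{ for all }k.
\]
Then, for some finite combination $f=\sum_ka_kF_k'$ with $a_k\geq0$ and some mass, \eqref{MFG} has a classical solution with $\lambda<0$ which satisfies \eqref{break}.
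\end{proposition}

\begin{proof}
For an at most countable family $(m^i)$ of densities with total mass at most $M$, put
\[
I_n=\sum_i\K(m^i)+\frac1n\sum_i\int m^i+n\sum_{k\leq n}\Big(\sum_i\int F_k(m^i)-c_k\Big)_+^2.
\]
The infimum of $I_n$ over families equals its infimum over single densities. Indeed, we can keep finitely many members, translate them far apart and add them, using that $\K$ is subadditive and $F_k$ is Lipschitz. So Lemma~\ref{lemcc} gives a minimizing family $(m_n^i)$ of nonzero densities. Comparison with $\bar m$ shows that
\begin{equation}\label{In}
\min I_n\leq\K(\bar m)+M/n.
\end{equation}

Put $f_n=2n\sum_{k\leq n}\left(\sum_i\int F_k(m_n^i)-c_k\right)_+F_k'$. Let $m$ be a member of the family, and let $\tilde m\geq0$ with $\int\tilde m\leq\int m$. Replacing $m$ by $(1-t)m+t\tilde m$ and letting $t\downarrow0$, we get
\[
\K(m)+\int\Big(f_n(m)+\frac1n\Big)m\leq\K(\tilde m)+\int\Big(f_n(m)+\frac1n\Big)\tilde m.
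\]
So $m$ solves the minimization problem in Lemma~\ref{lemsol} at its own mass, and $\tilde m=0$ gives $\lambda\leq-1/n$. Thus every $m_n^i$ is the density of a classical solution with coupling $f_n$.

Suppose that none of these densities satisfies \eqref{break}. Let $\tilde m_n$ be the radial nonincreasing function with $|\{\tilde m_n>t\}|=\sum_i|\{m_n^i>t\}|$ for $t>0$. Apply Lemma~\ref{lemBZ} to a sum of disjointly supported translates of finitely many of the functions $\big(((m_n^i)^*)^{1/p}-\epsilon\big)_+$. Letting $\epsilon\to0$ and exhausting the family, we obtain
\[
\D(\tilde m_n)\leq\sum_i\D((m_n^i)^*)\leq\sum_i\K(m_n^i)\leq\K(\bar m)+M/n.
\]
So $\tilde m_n^{1/p}$ is bounded in $W^{1,p}$. A subsequence of $\tilde m_n$ converges in $L^1_{loc}$ to a radial nonincreasing $\tilde m$, with $\int\tilde m\leq M$ and $\D(\tilde m)\leq\K(\bar m)$. Since $\tilde m_n(x)\leq M/|B_{|x|}|$, for each $k$ the functions $F_k(\tilde m_n)$ are supported in a fixed ball. By \eqref{In},
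\[
\int F_k(\tilde m)=\lim_n\sum_i\int F_k(m_n^i)\leq c_k.
\]
This contradicts the assumption.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmNR}}]
Let $\mathcal G$ be the set of mollifications of $t\mapsto-(t-a)_+$ on the scale $\epsilon$, for rational $0<\epsilon<a$. It is a countable set of concave functions in $\mathcal F$. If $\int F(\tilde m)\leq\int F(\bar m)$ for all $F\in\mathcal G$, then $\int(\tilde m-a)_+\geq\int(\bar m-a)_+$ for all $a>0$.

$(1)$\quad Take $\bar m$ from Proposition~\ref{proshift} and $\{F_k\}=\mathcal G$. Then Proposition~\ref{propen} applies. The resulting coupling is nonincreasing, because the $F_k$ are concave.

$(2)$\quad Take $\bar m$ from Proposition~\ref{protouch} and $\{F_k\}=\mathcal G\cup(-\mathcal G)$. The constraints now give $\int(\tilde m-a)_+=\int(\bar m-a)_+$ for all $a>0$, so $\tilde m=\bar m^*$. Hence Proposition~\ref{propen} applies again.
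\end{proof}

\appendix
\section{Some useful results}

The first three results concern symmetry and uniqueness for the $p$-Laplacian.

\begin{lemma}\label{lemBZ}
(P\'olya--Szeg\H{o}; Brothers--Ziemer \cite{BZ}, see also \cite{FV})\quad Let $1<q<\infty$ and $0\leq u\in W^{1,q}(\R^N)$. Then $\|\nabla u^*\|_q\leq\|\nabla u\|_q$. If equality holds and the set $\{\nabla u^*=0\}\cap\{0<u^*<\sup u\}$ has measure zero, then $u$ is a translate of $u^*$.
\end{lemma}

\begin{lemma}\label{lemMaris}
(\cite{Ma09})\quad Let $N\geq2$. Consider the minimization of $\int\Phi(u,|\nabla u|)$ in $W^{1,p}(\R^N)$ under a single constraint $\int\Psi(u)=c\neq0$. If all minimizers are of class $C^1$, then each of them is radial about some point.
\end{lemma}

\begin{lemma}\label{lemuniq}
For $0<\alpha<\alpha^*$, the equation \eqref{Q} has at most one nonzero, nonnegative radial solution which tends to zero at infinity (\cite{PS} for $N\leq p$, \cite{ST} for $N>p$). For $p<N$, the nonzero, nonnegative optimizers of the Sobolev inequality are exactly $(a+b|x-x_0|^{p'})^{(p-N)/p}$ with $a,b>0$ (see \cite{CNV}).
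\end{lemma}

The last two concern the two equations in \eqref{MFG} taken separately.

\begin{lemma}\label{lemHJ}
If $v\in C^2(B_2)$ and $|-\Delta v+H(\nabla v)|\leq K$ in $B_2$, then $|\nabla v|\leq C(N,p,K)$ in $B_1$ (\cite[Theorem~A.1]{LL89}; see \cite[Section~2.1]{CC} for this form). For every smooth function $V$ on a flat torus, there are $c\in\R$ and a periodic $v\in C^2$ with $-\Delta v+H(\nabla v)+c=V$ (see \cite{BS}).
\end{lemma}

\begin{lemma}\label{lemFP}
(\cite[Chapter~1]{BKRS})\quad Let $b\in L^\infty(\R^N;\R^N)$, and let $0\leq m\in L^1_{loc}$ solve $\Delta m+\dv(mb)=0$. Then $m\in W^{1,q}_{loc}$ for all $q<\infty$, and $\sup_{B_1(x)}m\leq C\inf_{B_1(x)}m$ for all $x$, where $C$ depends only on $N$ and $\|b\|_\infty$.
\end{lemma}

\end{document}
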